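\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[colorlinks, citecolor=blue, linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\BMO}{{\rm BMO}}
\newcommand{\e}{{\rm e}}
\newcommand{\bQ}{\langle b\rangle_Q}

\begin{document}

\title[Commutators of rough singular integrals]{A short proof of the endpoint estimate for commutators of rough singular integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T_\Omega$ be the singular integral on $\R^d$ with kernel $\Omega(x/|x|)|x|^{-d}$, where $\Omega\in L(\log L)^2(S^{d-1})$ has integral zero. Hu and Tao proved that the commutator of $T_\Omega$ with a $\BMO$ function satisfies a weak $L\log L$ inequality. We give a short proof of their theorem. A difference quotient of the exponential function removes the symbol before any Fourier analysis is done. What remains is Seeger's decay estimate for a bounded kernel, for which we also include a short proof.
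\end{abstract}
\maketitle

\section{Introduction}
Fix $d\geq2$. A linear operator $T$ and a locally integrable function $b$ on $\R^d$ give rise to the commutator
$$T_bf=b\,Tf-T(bf).$$
Suppose that $T$ is a Calder\'on--Zygmund operator and $b\in\BMO(\R^d)$. Coifman, Rochberg and Weiss \cite{crw} obtained the $L^p$ bounds for $T_b$, $1<p<\infty$. At $p=1$, P\'erez \cite{perez} found the substitute
\begin{equation}\label{eq:perez}
|\{x:\,|T_bf(x)|>\lambda\}|\leq C_{T,b}\int_{\R^d}\Phi\Big(\frac{|f(x)|}{\lambda}\Big)dx,\qquad \Phi(t)=t\log(\e+t).
\end{equation}

Our subject is the same inequality for kernels without smoothness. Write $x'=x/|x|$. For $\Omega\in L^1(S^{d-1})$ with integral zero, put
$$T_\Omega f(x)={\rm p.\,v.}\int_{\R^d}\frac{\Omega(y')}{|y|^d}f(x-y)\,dy,$$
and let $T_{\Omega,b}$ be its commutator with $b$. The condition $\Omega\in L(\log L)^k(S^{d-1})$ means that $|\Omega|\log^k(\e+|\Omega|)$ is integrable on the sphere. We shall use the following known bounds. The first is due to Calder\'on and Zygmund \cite{cz} on $L^2$ and to Seeger \cite{se} on $L^1$ (see \cite{cr} for earlier work). The second is due to Hu \cite{hu}.

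\begin{theorem}\label{thm:known}
Let $\Omega$ have integral zero on $S^{d-1}$.
\begin{itemize}
\item[\rm(i)] If $\Omega\in L\log L(S^{d-1})$, then $T_\Omega$ is bounded on $L^2(\R^d)$ and from $L^1(\R^d)$ to $L^{1,\infty}(\R^d)$.
\item[\rm(ii)] If $\Omega\in L(\log L)^2(S^{d-1})$, then $\|T_{\Omega,b}f\|_2\leq C_{d,\Omega}\|b\|_{\BMO}\|f\|_2$.
\end{itemize}
\end{theorem}

Lan, Tao and Hu \cite{lth} extended \eqref{eq:perez} to $T_{\Omega,b}$ for $\Omega\in L^q(S^{d-1})$, $q>1$, by sparse domination. Hu and Tao \cite{ht} then reached the class $L(\log L)^2(S^{d-1})$. More recently, Lin and Xue \cite{lx} treated the maximal truncations of $T_{\Omega,b}$ by combining the method of \cite{ht} with that of Lai \cite{lai}. This note gives a simpler proof of the main theorem of \cite{ht}, which reads as follows.

\begin{theorem}[Hu and Tao]\label{thm:main}
Suppose that $\Omega\in L(\log L)^2(S^{d-1})$ has integral zero and that $b\in\BMO(\R^d)$. Then, whenever $\lambda>0$ and $\Phi(|f|)\in L^1(\R^d)$,
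\begin{equation}\label{eq:main}
|\{x\in\R^d:\,|T_{\Omega,b}f(x)|>\lambda\}|\leq C_{d,\Omega}\int_{\R^d}\Phi\Big(\frac{\|b\|_{\BMO}|f(x)|}{\lambda}\Big)dx.
\end{equation}
\end{theorem}

Since $\Phi(ct)\leq c^2\Phi(t)$ for $c\geq1$, the factor $\|b\|_{\BMO}$ can be moved into the constant, as in \eqref{eq:perez}. The commutator is defined first for bounded $f$ with compact support, and then by continuity in measure; see the end of Section~\ref{sec:main}.

\begin{remark}
After a Calder\'on--Zygmund decomposition, the difficulty lies in sums of the form
$$\sum_Q\big(b(x)-\bQ\big)\,K_{2^s\ell(Q)}*h_Q(x),$$
where the $h_Q$ are the bad functions and $K_r$ is the part of the kernel at scale $r$. Hu and Tao carry the factor $b-\bQ$ through Seeger's microlocal decomposition. They therefore need an $L^2$ estimate with two $\BMO$ factors, proved by interpolation in Orlicz spaces, and pointwise kernel bounds that can be integrated against $b$. They also need a square function estimate for commutators of directional multipliers, which rests on a weighted multiplier theorem and on interpolation with change of measure. The symbol is carried through the decomposition in \cite{lx} as well.

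We avoid all of these steps by the substitution
$$b(x)-\bQ\quad\longrightarrow\quad\frac{\e^{i\varepsilon b(x)}\,\e^{-i\varepsilon\bQ}-1}{i\varepsilon},$$
where $b$ is real and $\varepsilon$ is a small power of $2^{-s}$. The factor $\e^{i\varepsilon b(x)}$ has modulus one and comes out of the sum. The constant $\e^{-i\varepsilon\bQ}$ changes neither the size nor the cancellation of $h_Q$. So Seeger's estimate applies with no symbol in it, and its decay in $s$ pays for the factor $1/\varepsilon$. The error is summable in $L^1$ by the John--Nirenberg inequality. Apart from textbook facts we quote only Theorem~\ref{thm:known}, which is also taken as known in \cite{ht}.
\end{remark}

\begin{remark}
The new point is this substitution. It is a relative of the conjugation method of \cite{crw}, with a single difference quotient in an imaginary direction in place of the Cauchy integral, so that no weights appear. The splitting \eqref{eq:split} is that of P\'erez \cite{perez}. Cutting $\Omega$ at a height exponential in $s$ follows \cite{se}, and its large values are estimated in $L^1$ as in \cite{ht,lx}. Lemma~\ref{lem:seeger} and the decomposition behind it are Seeger's \cite[Lemmas 2.1 and 2.2]{se}; we use wide sectors, as Ding and Lai do \cite{dl}. In proving that lemma we replace the $TT^*$ computation by duality with a maximal function, in the manner of Fefferman and Stein \cite{fs}, and we merge Seeger's low and high frequency estimates into one gradient bound.
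\end{remark}

Section~\ref{sec:prelim} collects some elementary inequalities. Section~\ref{sec:main} derives Theorem~\ref{thm:main} from two estimates, \eqref{eq:u} and \eqref{eq:v}, in which $b$ does not occur. These are proved in Sections~\ref{sec:u} and~\ref{sec:v}.

We write $X\lesssim Y$ for $X\leq CY$, where $C$ depends only on $d$; within the proof of Theorem~\ref{thm:main} it may also depend on $\Omega$. A cube $Q$ has side length $\ell(Q)$ and concentric dilates $tQ$, and $\bQ$ is the average of $b$ over $Q$. Surface measure on $S^{d-1}$ is $\sigma$, the norm of $L^p(\R^d)$ is $\|\cdot\|_p$, and $\widehat f(\xi)=\int \e^{-ix\cdot\xi}f(x)\,dx$.

\section{Preliminary inequalities}\label{sec:prelim}
Set $\kappa=\frac1{8(d+4)}$. There is $c_d>0$ such that, if $\|b\|_{\BMO}\leq c_d$, then
\begin{equation}\label{eq:jn}
\frac1{|2^kQ|}\int_{2^kQ}\e^{|b(x)-\bQ|}dx\lesssim2^{\kappa k/2}
\end{equation}
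for all cubes $Q$ and integers $k\geq0$. This follows from the John--Nirenberg inequality \cite{jn} on $2^kQ$ and the bound $|\langle b\rangle_{2^kQ}-\bQ|\leq2^dk\|b\|_{\BMO}$.

For $p>0$ and $t\in\R$ we have $p(t-\log p)\leq p\,\e^{t-\log p}=\e^t$, that is,
\begin{equation}\label{eq:young}
pt\leq p\log p+\e^t.
\end{equation}
The next lemma controls both the truncation of $\Omega$ and the substitution for the symbol.

\begin{lemma}\label{lem:point}
Let $A\geq1$ and $\varepsilon=A^{-2}$. For $z\in\mathbb C$ and $t\in\R$,
$$\Big|zt-z\chi_{\{|z|\leq A\}}\frac{\e^{i\varepsilon t}-1}{i\varepsilon}\Big|\leq2\chi_{\{|z|>A\}}|z|\log|z|+A^{-1}\e^{|t|}.$$
\end{lemma}

\begin{proof}
If $|z|\leq A$, Taylor's formula bounds the left side by $A\varepsilon t^2/2\leq A^{-1}\e^{|t|}$. If $|z|>A$, then \eqref{eq:young} with $p=A|z|$ gives $|zt|\leq|z|\log(A|z|)+A^{-1}\e^{|t|}$, and $A|z|\leq|z|^2$.
\end{proof}

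\section{Proof of Theorem \ref{thm:main}}\label{sec:main}
Fix a smooth function $\phi\geq0$ supported in $[1/2,2]$ such that $\sum_{s\in\mathbb Z}\phi(2^{-s}\rho)=1$ for $\rho>0$. For $W\in L^1(S^{d-1})$ and $r>0$, put
$$K^W_r(x)=\frac{W(x')}{|x|^d}\,\phi\Big(\frac{|x|}r\Big).$$
We need Seeger's estimate in the following form. No cancellation is required of $W$.

\begin{lemma}\label{lem:seeger}
Let $\mathcal S$ be a finite family of disjoint cubes. For $Q\in\mathcal S$, let $h_Q$ be a bounded function with
\begin{equation}\label{eq:atoms}
h_Q=0\ \text{ off }Q,\qquad\int h_Q=0,\qquad\|h_Q\|_1\leq2^{d+1}|Q|.
\end{equation}
Let $|W|\leq1$, $s\geq1$ and $\theta=2^{-s/(d+4)}$. Then $\sum_{Q\in\mathcal S}K^W_{2^s\ell(Q)}*h_Q=u+v$, where
\begin{align}
\|u\|_2^2&\lesssim\theta\sum_{Q\in\mathcal S}|Q|,\label{eq:u}\\
\|v\|_1&\lesssim\theta\sum_{Q\in\mathcal S}|Q|.\label{eq:v}
\end{align}
\end{lemma}

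To define $u$ and $v$, take a maximal $\theta$-separated set $\{e_\nu\}$ in $S^{d-1}$, and partition the sphere into measurable sets $\Gamma_\nu\subset\{\omega:|\omega-e_\nu|\leq\theta\}$. Put $W_\nu=W\chi_{\Gamma_\nu}$. Fix a smooth $\psi:\R\to[0,1]$ which equals $1$ on $[-2,2]$ and vanishes outside $[-4,4]$. Let $G_\nu$ be the operator with Fourier multiplier $p_\nu(\xi)=\psi(\theta^{-1}e_\nu\cdot\xi')$, and set
\begin{equation}\label{eq:uv}
F_\nu=\sum_{Q\in\mathcal S}K^{W_\nu}_{2^s\ell(Q)}*h_Q,\qquad u=\sum_\nu G_\nu F_\nu,\qquad v=\sum_\nu(I-G_\nu)F_\nu.
\end{equation}
We verify \eqref{eq:u} and \eqref{eq:v} in the next two sections, and deduce the theorem first.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $f\neq0$ be bounded with compact support. Splitting $b$ into real and imaginary parts, and multiplying $b$ and $f$ by constants, we may assume that $b$ is real, $\|b\|_{\BMO}\leq c_d$ and $\lambda=1$. We must show that
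\begin{equation}\label{eq:goal}
|\{|T_{\Omega,b}f|>1\}|\lesssim J:=\int_{\R^d}\Phi(|f|).
\end{equation}

\emph{Step 1. The Calder\'on--Zygmund decomposition.}
Consider the maximal dyadic cubes $Q$ on which $\Phi(|f|)$ has average greater than $1$. They satisfy
$$\sum_Q|Q|\leq J,\qquad\int_Q|f|\leq\int_Q\Phi(|f|)\leq2^d|Q|,$$
and $|f|\leq1$ almost everywhere outside their union. The functions $h_Q=(f-\langle f\rangle_Q)\chi_Q$ satisfy \eqref{eq:atoms}, and $\|f-\sum_Qh_Q\|_2^2\leq2^dJ$. Since $\sum_Qh_Q$ converges in $L^2$, there is a finite subfamily $\mathcal S$ for which $g=f-\sum_{Q\in\mathcal S}h_Q$ satisfies $\|g\|_2^2\leq2^{d+1}J$. From now on $Q$ ranges over $\mathcal S$. We have
\begin{equation}\label{eq:split}
T_{\Omega,b}f=T_{\Omega,b}g-T_\Omega\Big(\sum_Q(b-\bQ)h_Q\Big)+\sum_Q(b-\bQ)T_\Omega h_Q.
\end{equation}
Since $|h_Q|\leq|f|+2^d$, inequalities \eqref{eq:young} and \eqref{eq:jn} give
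$$\|(b-\bQ)h_Q\|_1\lesssim\int_Q\big(\Phi(|f|)+\e^{|b-\bQ|}\big)\lesssim|Q|.$$
By Theorem~\ref{thm:known}, each of the first two terms in \eqref{eq:split} therefore exceeds $1/3$ in modulus only on a set of measure $\lesssim J$.

The set $E=\bigcup_Q5Q$ also has measure $\lesssim J$. If $x\notin E$ and $y\in Q$, then $|x-y|\geq2\ell(Q)$. So, almost everywhere outside $E$, the last term of \eqref{eq:split} equals the locally finite sum $\sum_{s\geq1}U_s$, where
$$U_s(x)=\sum_Q\big(b(x)-\bQ\big)\,K^\Omega_{2^s\ell(Q)}*h_Q(x).$$

\emph{Step 2. Removing the symbol.}
Fix $s\geq1$, and put
$$A=2^{\kappa s},\qquad\varepsilon=A^{-2},\qquad W=A^{-1}\Omega\chi_{\{|\Omega|\leq A\}}.$$
We compare $U_s$ with
\begin{align*}
V_s(x)&=\sum_Q\frac{\e^{i\varepsilon(b(x)-\bQ)}-1}{i\varepsilon}\,A\,K^W_{2^s\ell(Q)}*h_Q(x)\\
&=\frac{A^3}{i}\Big(\e^{i\varepsilon b(x)}\sum_QK^W_{2^s\ell(Q)}*\big(\e^{-i\varepsilon\bQ}h_Q\big)(x)-\sum_QK^W_{2^s\ell(Q)}*h_Q(x)\Big).
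\end{align*}
As $b$ is real, $|\e^{i\varepsilon b}|=1$ and the functions $\e^{-i\varepsilon\bQ}h_Q$ again satisfy \eqref{eq:atoms}. Thus Lemma~\ref{lem:seeger} applies to both sums in the last line, with $\theta=A^{-8}$. It gives $V_s=u_s+v_s$, where
\begin{equation}\label{eq:V}
\|u_s\|_2\lesssim A^3(\theta J)^{1/2}=2^{-\kappa s}J^{1/2},\qquad\|v_s\|_1\lesssim A^3\theta J=2^{-5\kappa s}J.
\end{equation}

\emph{Step 3. The error.}
Write out the convolutions in $U_s-V_s$ as integrals in $y$, and apply Lemma~\ref{lem:point} with $z=\Omega((x-y)')$ and $t=b(x)-\bQ$. With $L_s=\chi_{\{|\Omega|>2^{\kappa s}\}}|\Omega|\log|\Omega|$, we obtain
$$|U_s(x)-V_s(x)|\leq\sum_Q\int_Q\phi\Big(\frac{|x-y|}{2^s\ell(Q)}\Big)\frac{2L_s((x-y)')+2^{-\kappa s}\e^{|b(x)-\bQ|}}{|x-y|^d}\,|h_Q(y)|\,dy.$$
For fixed $y\in Q$, the variable $x$ ranges over the annulus $2^{s-1}\ell(Q)\leq|x-y|\leq2^{s+1}\ell(Q)$, which lies in $2^{s+3}Q$. Integrate in $x$, using polar coordinates for the first term and \eqref{eq:jn} for the second. Since $\sum_Q\|h_Q\|_1\lesssim J$, this gives
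$$\|U_s-V_s\|_1\lesssim\Big(\int_{S^{d-1}}L_s\,d\sigma+2^{-\kappa s/2}\Big)J.$$
Now $L_s(\omega)\neq0$ only if $s<\kappa^{-1}\log_2|\Omega(\omega)|$. Hence
\begin{equation}\label{eq:error}
\sum_{s\geq1}\|U_s-V_s\|_1\lesssim\Big(\int_{S^{d-1}}|\Omega|\log^2(\e+|\Omega|)\,d\sigma+1\Big)J\lesssim J.
\end{equation}

By \eqref{eq:V} and \eqref{eq:error},
$$\sum_{s\geq1}U_s=\sum_{s\geq1}u_s+\sum_{s\geq1}(v_s+U_s-V_s)$$
is the sum of a function with $L^2$ norm $\lesssim J^{1/2}$ and a function with $L^1$ norm $\lesssim J$. Chebyshev's inequality gives $|\{|\sum_sU_s|>1/3\}|\lesssim J$, and \eqref{eq:goal} follows.

Finally, suppose only that $\Phi(|f|)\in L^1$, and let $f_n=f\chi_{\{x:\,|x|\leq n,\,|f(x)|\leq n\}}$. By \eqref{eq:main} for $f_n-f_m$ and dominated convergence, $T_{\Omega,b}f_n$ is Cauchy in measure. Its limit $T_{\Omega,b}f$ satisfies \eqref{eq:main}, by Fatou's lemma along a subsequence. When $bf\in L^1$, Theorem~\ref{thm:known}(i) shows that this limit is $b\,T_\Omega f-T_\Omega(bf)$.
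\end{proof}

\section{Proof of inequality (\ref{eq:u})}\label{sec:u}
The caps of radius $\theta/2$ about the points $e_\nu$ are disjoint, and each has measure comparable to $\theta^{d-1}$. So there are $\lesssim\theta^{1-d}$ indices $\nu$. If $p_\nu(\xi)\neq0$, the cap about $e_\nu$ lies in the band $\{\omega:|\omega\cdot\xi'|\leq5\theta\}$, whose measure is $\lesssim\theta$. Hence $\sum_\nu p_\nu(\xi)^2\lesssim\theta^{2-d}$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
$$\|u\|_2^2\lesssim\theta^{2-d}\sum_\nu\|F_\nu\|_2^2\lesssim\theta^{3-2d}\max_\nu\|F_\nu\|_2^2.$$
It is therefore enough to show that
\begin{equation}\label{eq:sector}
\|F_\nu\|_2\lesssim\theta^{d-1}\Big(\sum_Q|Q|\Big)^{1/2}.
\end{equation}

Let $B$ be the closed solid ellipsoid centered at $0$ with semiaxis $1$ along $e_\nu$ and all other semiaxes equal to $\theta$. Thus $|B|\lesssim\theta^{d-1}$. Define
$$M_Bw(z)=\sup_{t>0}\frac1{|tB|}\int_{z+tB}|w(x)|\,dx.$$
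A linear change of variables turns $M_B$ into the Hardy--Littlewood maximal operator, so its norm on $L^2$ depends only on $d$.

Let $y,z\in Q$ and $r=2^s\ell(Q)$. If $K_r^{W_\nu}(x-y)\neq0$, then $x-y=\rho\omega$ with $0<\rho\leq2r$ and $|\omega-e_\nu|\leq\theta$. Also $|y-z|\leq\sqrt d\,\theta r$, because $2^{-s}\leq\theta$. The convex set $B$ contains $e_\nu$ and the ball of radius $\theta$ about $0$, so
$$x-z=\rho e_\nu+\rho(\omega-e_\nu)+(y-z)\in(4+\sqrt d)\,rB.$$
Since $|K_r^{W_\nu}|\lesssim r^{-d}$, it follows that for every $w\in L^2$ and $y\in Q$,
$$\int_{\R^d}|K_r^{W_\nu}(x-y)w(x)|\,dx\lesssim\theta^{d-1}\inf_{z\in Q}M_Bw(z).$$
Multiply by $|h_Q(y)|$, integrate in $y$, and sum over the disjoint cubes $Q$. We get
$$\Big|\int_{\R^d}F_\nu w\Big|\lesssim\theta^{d-1}\sum_Q\int_QM_Bw\lesssim\theta^{d-1}\Big(\sum_Q|Q|\Big)^{1/2}\|w\|_2.$$
This proves \eqref{eq:sector}, and hence \eqref{eq:u}.\qed

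\section{Proof of inequality (\ref{eq:v})}\label{sec:v}
We use a standard criterion of Bernstein type.

\begin{lemma}\label{lem:bernstein}
Let $m$ be smooth on $\R^d\setminus\{0\}$, and suppose that
$$|\partial^\alpha m(\xi)|\leq D\,|\xi|^{-|\alpha|}\min\{|\xi|,|\xi|^{-1}\},\qquad|\alpha|\leq d+1.$$
Then $m$ is the Fourier transform of a function with $L^1$ norm $\lesssim D$.
\end{lemma}

\begin{proof}
For $n\in\mathbb Z$, the function $m_n(\xi)=\phi(|\xi|)m(2^n\xi)$ is supported in $\{1/2\leq|\xi|\leq2\}$, and its derivatives of order at most $d+1$ are $\lesssim2^{-|n|}D$. Integration by parts bounds its inverse Fourier transform by a multiple of $2^{-|n|}D(1+|x|)^{-d-1}$. Now sum the series $m(\xi)=\sum_nm_n(2^{-n}\xi)$, noting that dilating a multiplier does not change the $L^1$ norm of its kernel.
\end{proof}

\begin{proof}[Proof of \eqref{eq:v}]
Let $k_\nu=(I-G_\nu)K_1^{W_\nu}\in L^2(\R^d)$. We claim that
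\begin{equation}\label{eq:grad}
\|\nabla k_\nu\|_1\lesssim\theta^{-d-3}\sigma(\Gamma_\nu).
\end{equation}
In polar coordinates,
$$\widehat{k_\nu}(\xi)=\big(1-p_\nu(\xi)\big)\int_{\Gamma_\nu}W(\omega)\,a(\omega\cdot\xi)\,d\sigma(\omega),\qquad a(t)=\int_0^\infty\e^{-i\rho t}\phi(\rho)\frac{d\rho}\rho,$$
and $a$ is a Schwartz function. On the support of $1-p_\nu$ we have $|e_\nu\cdot\xi|\geq2\theta|\xi|$, and so $|\omega\cdot\xi|\geq\theta|\xi|$ for $\omega\in\Gamma_\nu$. For such $\xi$ and $\omega$, and $|\alpha|\leq d+1$,
$$|\partial_\xi^\alpha[a(\omega\cdot\xi)]|\lesssim(1+\theta|\xi|)^{-|\alpha|-2}\leq(\theta|\xi|)^{-|\alpha|}\,\theta^{-2}(1+|\xi|)^{-2}.$$
The chain rule and homogeneity give $|\partial^\alpha(1-p_\nu)(\xi)|\lesssim(\theta|\xi|)^{-|\alpha|}$. By Leibniz's rule,
$$|\partial^\alpha\widehat{k_\nu}(\xi)|\lesssim\theta^{-d-3}\sigma(\Gamma_\nu)\,|\xi|^{-|\alpha|}(1+|\xi|)^{-2},\qquad\xi\neq0,\quad|\alpha|\leq d+1.$$
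Lemma~\ref{lem:bernstein}, applied to $m(\xi)=i\xi_l\widehat{k_\nu}(\xi)$ for $1\leq l\leq d$, now yields \eqref{eq:grad}.

Let $Q\in\mathcal S$ have center $y_Q$, and put $r=2^s\ell(Q)$. Since $p_\nu$ is homogeneous of degree zero, $(I-G_\nu)K_r^{W_\nu}$ is the dilate $k_{\nu,r}=r^{-d}k_\nu(\cdot/r)$. As $h_Q$ has integral zero,
\begin{align*}
\|k_{\nu,r}*h_Q\|_1&\leq\int_Q\|k_{\nu,r}(\cdot-y)-k_{\nu,r}(\cdot-y_Q)\|_1\,|h_Q(y)|\,dy\\
&\lesssim\frac{\ell(Q)}r\,\|\nabla k_\nu\|_1\,|Q|\lesssim2^{-s}\theta^{-d-3}\sigma(\Gamma_\nu)\,|Q|=\theta\,\sigma(\Gamma_\nu)\,|Q|.
\end{align*}
By \eqref{eq:uv}, summing over $\nu$ and $Q$ gives \eqref{eq:v}. Lemma~\ref{lem:seeger}, and with it Theorem~\ref{thm:main}, is proved.
\end{proof}

\end{document}
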